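\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Om}{\underline\Omega}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Blow Downs of Transport Twistor Space Beyond Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohr, Monard and Paternain constructed blow-down maps from transport twistor space $Z$ to $\C^2$ for metrics close to constant curvature, and asked whether their canonical construction succeeds on every simple surface. We show that it does not, even in non-positive curvature. By a different construction we prove that every simple surface has a global blow-down with values in a complex surface, another one with values in $\C^5$, and that the interior of $Z$ is Stein. The target $\C^2$ is reached for all rotationally symmetric disks that are non-trapping and strictly convex, and for all small perturbations of the simple ones.
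\end{abstract}

\maketitle

\section{Introduction}

The unit disk bundle of an oriented Riemannian surface carries a complex structure that degenerates along the geodesic flow. A blow-down map removes this degeneracy by collapsing each geodesic to a point. Bohr, Monard and Paternain \cite{BMP} produced such maps by perturbing constant curvature disks, and proposed simple surfaces as the natural setting for a general theory.

This article treats simple surfaces without any smallness assumption. We construct global blow-downs for all of them, at the price of a target other than $\C^2$. We also show that the canonical candidate of \cite{BMP} cannot serve in this generality.

\subsection{Transport twistor spaces}
Let $(M,g)$ be a compact oriented surface that is non-trapping and has strictly convex boundary. It is \emph{simple} if in addition it has no conjugate points. Let $X$ be the geodesic vector field on the unit tangent bundle $SM$. The \emph{transport twistor space} \cite{BP23} is $Z=\{(x,v)\in TM\mid |v|\le1\}$, together with an involutive plane bundle $\D\subset T_\C Z$ that is recalled in \eqref{CR}. This bundle defines a complex structure on $Z\setminus SM$, while $\D\cap\bar\D=\C X$ on $SM$.

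Holomorphic maps on $Z$ are understood to be smooth up to the boundary, and $\A(Z)$ is the algebra of holomorphic functions. For $p,q\in Z$ we write $p\sim q$ if $p=q$ or if both points lie on one orbit of $X$ in $SM$. Holomorphic maps are constant on the equivalence classes.

\subsubsection{Holomorphic blow-down structure}
Let $\G$ be the space of oriented geodesics, that is, the influx boundary $\partial_+SM$ with the $C^\infty_\alpha$-structure of \cite[Section~2.3]{BMP}. Its smooth functions are those whose flow-invariant extension is smooth on $SM$. Let $\Om$ be the Hermitian metric on $Z^\circ$ from \cite[Section~1.1.4]{BMP}. For $Y=\C^2$ the following is \cite[Definition~1.1]{BMP}.

\begin{Definition}\label{def}
Let $(Y,\Omega_Y)$ be a Hermitian manifold. A smooth map $\beta\colon Z\to Y$ has a \emph{holomorphic blow-down structure} if
\begin{enumerate}[label=\rm(\roman*)]
\item $\beta|_{\partial_+SM}$ is a totally real embedding of $\G$;
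\item $\beta|_{Z^\circ}$ is a holomorphic embedding;
\item $\beta^*\Omega_Y\ge c\,\Om$ for some $c>0$.
\end{enumerate}
\end{Definition}

As $Z$ is compact, the choice of $\Omega_Y$ plays no role.

\subsubsection{Canonical $\beta$-maps and earlier work}
On a simple surface every holomorphic $f\colon M\to\C$ has a canonical \emph{$\beta$-extension} $\beta_f\colon Z\to\C^2$. It is built from first integrals of least energy, see \eqref{betaf}. The main global result of \cite{BMP}, Theorem~1.3 there, shows that a suitable $\beta_f$ has a holomorphic blow-down structure if $(M,g)$ is $C^\infty$-close to a simple geodesic disk of constant curvature. Question~3.7 of that article asks whether such an $f$ exists on every simple surface. Its Section~1.3.1 raises the weaker problem of separating the points of $Z^\circ$ by $\A(Z)$ outside the perturbative regime.

Monard and Qi \cite{MQ} later found explicit blow-downs for the metrics $(1+\kappa r^2)^2dr^2+r^2d\theta^2$, some of which have conjugate points. For magnetic flows, blow-downs appear in \cite{BP26,Mon26}. The prototype of all these constructions is the work of LeBrun and Mason on Zoll surfaces \cite{LM}.

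\subsection{Main theorems}

\subsubsection{Global blow-downs for simple surfaces}
Our first result removes the hypothesis on the curvature and settles the separation problem for simple surfaces.

\begin{Theorem}\label{thmA}
Let $(M,g)$ be a simple surface.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a complex surface $Y$ and a map $Z\to Y$ with holomorphic blow-down structure. A whole neighbourhood of $SM$ is mapped into a single chart $U\subset\C^2$ of $Y$.
\item There is a map $Z\to\C^5$ with holomorphic blow-down structure.
\item The interior $Z^\circ$ is a Stein surface.
\end{enumerate}
\end{Theorem}

\subsubsection{Blow-downs into $\C^2$}
Let $\DD$ be the closed unit disk. A rotationally symmetric metric $e^{2\sigma(|z|)}|dz|^2$ on $\DD$ is non-trapping with strictly convex boundary precisely if it satisfies the \emph{Herglotz condition} $(re^{\sigma(r)})'>0$ on $[0,1]$. The next theorem extends Theorems~1.2 and~1.3 of \cite{BMP} and the main theorem of \cite{MQ}.

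\begin{Theorem}\label{thmB}
For every rotationally symmetric metric $g$ satisfying the Herglotz condition, the map
\[
\beta(z,\mu)=e^{\phi}\bigl(e^{\sigma}(z-\mu^2\bar z),\,\mu\bigr)\in\C^2,
\]
with $\phi$ given by \eqref{phi1} and \eqref{phi2}, has a holomorphic blow-down structure. If $g$ is simple, then every metric sufficiently $C^\infty$-close to $g$ has a $\beta$-extension with holomorphic blow-down structure.
\end{Theorem}

\subsubsection{Failure of the canonical construction}
The answer to \cite[Question~3.7]{BMP} is negative.

\begin{Theorem}\label{thmC}
There is a simple surface $(M,g)$ of non-positive curvature such that for every holomorphic $f\colon M\to\C$ the $\beta$-extension $\beta_f$ fails to be injective on $Z^\circ$.
\end{Theorem}

\subsubsection{Strategy for the proof of Theorem~\ref{thmC}}
We start from a flat cone metric $|Q(z)\,dz|^2$, where $Q$ is a polynomial. We smooth the cone points at scale $\eps$ and restrict to the disk of radius $1/\eps$. If $\beta_f=(w,\xi)$ is injective, then $\xi$ has no critical points and vanishes only on the zero section.

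Over the flat part, twistor space is fibred by curves that become punctured spheres as $\eps\to0$. Unless $\xi$ is exponentially large in a power of $1/\eps$, a Liouville argument determines it on each fibre up to a factor. For a suitable $Q$, no choice of these factors avoids critical points. On the other hand, the canonical $\xi$ is only polynomially large, uniformly over all normalised univalent $f$.

\subsection{Structure of the article}
Section~\ref{s2} collects background and a criterion for the blow-down structure. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{s3} and~\ref{s4}. Sections~\ref{s5} and~\ref{s6} give the lower and the upper bound for $\xi$, and Section~\ref{s7} combines them.

\subsubsection{Further directions}
We do not decide whether every simple surface has some non-canonical blow-down with values in $\C^2$. Proposition~\ref{lower} constrains such maps. On our examples, any normalised blow-down with one even and one odd component has to be exponentially large.

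\section{Preliminaries}\label{s2}

\subsection{Fibrewise Fourier analysis}
A general reference is \cite{PSU}. Let $V$ be the vertical vector field and $\Omega_k=\ker(V-ik)\subset C^\infty(SM)$. Then $X=\eta_++\eta_-$ with $\eta_\pm\colon\Omega_k\to\Omega_{k\pm1}$. A smooth function $u=\sum_{k\ge0}u_k$, $u_k\in\Omega_k$, is called \emph{fibrewise holomorphic}. It extends to a smooth function on $Z$ that is holomorphic on each fibre $Z_x$, and the extension lies in $\A(Z)$ if and only if $Xu=0$. On a simple surface,
\begin{equation}\label{onto}
X\colon\ \bigoplus_{k\ge0}\Omega_k\to\bigoplus_{k\ge-1}\Omega_k\quad\text{is onto},
\end{equation}
where the sums consist of all smooth functions with the indicated modes. This is \cite[Proposition~3.1]{BP23}, and goes back to the holomorphic integrating factors of Salo and Uhlmann \cite{SaU}.

\subsection{X-ray transforms and $\beta$-extensions}
Let $I_k$ be the geodesic X-ray transform on the $k$-th mode. Write $h^\sharp$ for the flow-invariant extension of a function $h$ on $\partial_+SM$, and put $N_ka=((I_ka)^\sharp)_k$. If $M$ is simple and $\rho$ is a boundary defining function, then $N_k\colon\rho^{-1/2}\Omega_k\to\Omega_k$ is an isomorphism (\cite{MNP}, \cite[Proposition~3.2]{BMP}). The $\beta$-extension of $f$ is the map $\beta_f\in\A(Z)^2$ with
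\begin{equation}\label{betaf}
\beta_f|_{SM}=\bigl(\mathbb S_{\rm ev}(I_0N_0^{-1}f)^\sharp,\ \mathbb S_{\rm odd}(I_1N_1^{-1}df)^\sharp\bigr).
\end{equation}
Here $\mathbb S_{\rm ev}$ and $\mathbb S_{\rm odd}$ project onto the non-negative even and odd modes. The lowest modes of the two components are $f$ and $df$.

\subsection{Isothermal coordinates}
All our surfaces are disks, so we may write $g=e^{2\sigma}|dz|^2$. On $Z$ we use the coordinates $(z,\mu)$ with $\mu=e^\sigma dz(v)$. By \cite[Section~2.5]{BMP}, a function $u$ is annihilated by $\D$ if and only if
\begin{equation}\label{CR}
\partial_{\bar\mu}u=0,\qquad \partial_{\bar z}u+\mu^2\partial_zu-(\mu^2\sigma_z-\sigma_{\bar z})\mu\partial_\mu u=0 .
\end{equation}
On $SM$, where $\mu=e^{i\theta}$, we have $V=\partial_\theta$, $\eta_+=e^{-\sigma}\mu(\partial_z+i\sigma_zV)$ and $\eta_-=\overline{\eta_+}$.

\begin{Lemma}\label{crit}
A holomorphic map $\beta\colon Z\to Y$ has a holomorphic blow-down structure if
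\begin{enumerate}[label=\rm(\alph*)]
\item $\partial_z\beta$ and $\partial_\mu\beta$ are linearly independent over $\C$ at every point;
\item $\beta(p)=\beta(q)$ only if $p\sim q$.
\end{enumerate}
\end{Lemma}

Here (a) is read in holomorphic coordinates on $Y$. Since $\partial_z,\partial_\mu$ span a complement of $\D$, it says that the differentials of the components of $\beta$ span a two-dimensional subspace of $T^*_\C Z$.

\begin{proof}
By the proof of \cite[Lemma~7.3]{BMP}, the Jacobian of $\beta$ in an $\Om$-orthonormal frame has the rows $e^{-\sigma}(\partial_z\beta-\mu\sigma_z\partial_\mu\beta)$ and $\partial_\mu\beta$. They are continuous and independent on the compact set $Z$. This gives Definition~\ref{def}(iii) and shows that $\beta|_{Z^\circ}$ is an immersion. By (b), $\beta$ induces a topological embedding of the compact space $Z/{\sim}$, and (ii) follows.

On $SM$ the map $\beta$ factors smoothly through an injective map $\beta_\G\colon\G\to Y$. The two rows are non-zero multiples of $\eta_+\beta$ and $V\beta$, so they lie in the complex span of $d\beta_\G(T\G)$. This span thus has complex dimension two, which means that $\beta_\G$ is a totally real immersion.
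\end{proof}

\subsection{Quasiconformal maps}\label{qc}
Let $m$ be measurable on $\C$ with $|m|\le k<1$, and put $K=(1+k)/(1-k)$. The equation $\partial_{\bar z}W=m\,\partial_zW$ has a unique $K$-quasiconformal solution $W\colon\C\to\C$ fixing $0$ and $1$. We use the following facts \cite{AB,AIM}.
\begin{itemize}
\item Every local solution is a holomorphic function of $W$.
\item If $m=\nu m_0$, then $W(z)$ is holomorphic in $\nu$.
\item For fixed $k$, almost everywhere convergence of $m$ implies locally uniform convergence of $W$.
\item For fixed $k$, the maps $W$ form a compact, uniformly quasisymmetric family. They are uniformly $1/K$-H\"older on compact sets, and $C^{-1}|z|^{1/K}\le|W(z)|\le C|z|^K$ for $|z|\ge1$.
\end{itemize}

\section{$\beta$-maps for simple surfaces}\label{s3}

Let $M$ be simple. Fix a simple surface $M_1$ containing $M$ in its interior, and let $Z_1$ be its twistor space. Each geodesic of $M_1$ meets $M$ in a connected set, so the two relations $\sim$ agree on $Z$.

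\subsection{Defining functions for the fibres}

\begin{Proposition}\label{FG}
For every $x\in M$ there are $F_x,G_x\in\A(Z_1)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $F_x(p)=0$ if and only if $p$ is equivalent to a point of $Z_x$;
\item $G_x$ is injective on $Z_x$, and $dF_x\wedge dG_x\ne0$ at all points of $Z_x$.
\end{enumerate}
In particular, $\A(Z_1)$ separates inequivalent points of $Z$.
\end{Proposition}

\begin{proof}
Let $(y_1,y_2)$ be oriented normal coordinates at $x$. They are global on $M_1$. Consider the angular momentum $s=y_1\dot y_2-y_2\dot y_1$ on $SM_1$. By the geodesic equation,
\[
Xs=a\dot y_1^2+b\dot y_1\dot y_2+c\dot y_2^2
\]
with smooth functions $a,b,c$ of $y$. As $s$ vanishes along radial geodesics, $ay_1^2+by_1y_2+cy_2^2=0$. Hence $a=y_2a'$ and $c=y_1c'$ with $a',c'$ smooth, and $b=-a'y_1-c'y_2$. This gives
\[
Xs=\alpha s,\qquad \alpha=c'\dot y_2-a'\dot y_1\in\Omega_{-1}\oplus\Omega_1 .
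\]

Let $E_1,E_2$ be obtained from the coordinate frame at $x$ by radial parallel transport. Then $\omega=g(v,E_1)+ig(v,E_2)$ is a fibre coordinate on $Z_1$. We have $X\omega=iB\omega$ for a $1$-form $B=B_1\dot y_1+B_2\dot y_2$ with $y_1B_1+y_2B_2=0$. Dividing as before, $B=\kappa s$ with $\kappa\in C^\infty(M_1)$.

By \eqref{onto}, applied twice, there are fibrewise holomorphic functions $\varphi$ and $\psi$ with
\[
X\varphi=-\alpha-i\kappa s,\qquad X\psi=-i\kappa e^{-\varphi}.
\]
Then $F_x=s\omega e^\varphi$ and $G_x=\omega+\psi F_x$ are fibrewise holomorphic first integrals.

Put $y=y_1+iy_2$. The radial vector field equals $y_1E_1+y_2E_2$, so $s=(\det g)^{-1/2}\Im(\bar y\omega)$. On $Z_1$ we therefore have
\[
F_x=\tfrac i2(\det g)^{-1/2}e^\varphi\,(y-\omega^2\bar y).
\]
This vanishes exactly if $y=0$ or $\omega=\pm y/|y|$, which is (i). Along $Z_x$ we have $G_x=\omega$ and $dG_x=d\omega+\psi\,dF_x$, and $dF_x$ is a non-zero multiple of $dy-\omega^2d\bar y$. This is (ii).

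Finally, let $p\in Z_x$ and $q\not\sim p$. If $F_x(q)=0$, then $q$ is equivalent to another point of $Z_x$, and so $G_x(q)\ne G_x(p)$.
\end{proof}

\subsection{Injectivity near a geodesic}
The next lemma replaces the inverse function theorem along $SM$. Its proof follows the real blow-up picture of \cite{LM,Ro}.

\begin{Lemma}\label{local}
Let $\Gamma\subset Z$ be an equivalence class, and let $\beta$ be a holomorphic map from a neighbourhood of $\Gamma$ in $Z_1$ to $\C^N$. If {\rm(a)} holds on $\Gamma$, then {\rm(b)} holds for all $p,q$ in a neighbourhood of $\Gamma$.
\end{Lemma}

\begin{proof}
At points outside $SM$ the map $\beta$ is an immersion, so let $\Gamma$ be an orbit. Choose flow box coordinates $(a,t)\in\R^2\times\R$ on $SM_1$ near $\Gamma$, with $X=\partial_t$ and $\Gamma\subset\{a=0\}$. Give the point $(x,e^{-\varrho}v)\in Z_1$, where $|v|=1$ and $\varrho\ge0$, the coordinates $(a,t,\varrho)$.

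Let $e(a,t)\in\R^2$ be the $a$-component of $V$. As $X,V,[X,V]$ is a frame, $e$ and $\partial_te$ are independent. As there are no conjugate points, $e(0,t)$ and $e(0,t')$ are not parallel for $t\ne t'$.

On $SM_1$ we have $\beta=b(a)$. After a linear projection we may assume that $N=2$ and that $\partial_{a_1}b,\partial_{a_2}b$ is a complex basis. Then $(a',e')\mapsto b(a')+i\,db_{a'}(e')$ parametrises a neighbourhood of $b(0)$ in $\C^2$. At $\varrho=0$ we have $\partial_\varrho\beta=iV\beta=i\,db_a(e)$. In these coordinates $\beta$ therefore reads
\[
a'=a+O(\varrho^2),\qquad e'=\varrho\,\tilde e(a,t,\varrho),
\]
where $\tilde e$ is smooth and equals $e$ at $\varrho=0$.

The map $(a,t,\varrho)\mapsto(a',\tilde e/|\tilde e|,\varrho|\tilde e|)$ is injective on the compact set $\Gamma$ and has invertible differential there. Hence it is injective near $\Gamma$. Suppose that two points near $\Gamma$ have the same image $(a',e')$. If $e'\neq0$, it follows that they coincide. If $e'=0$, then both lie in $SM_1$ and have the same coordinate $a$.
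\end{proof}

Call $(p,q)$ a \emph{bad pair} for $\beta$ if $\beta(p)=\beta(q)$ and $p\not\sim q$. By the lemma, if (a) holds on a compact union of equivalence classes, then the bad pairs in it form a compact set.

\subsection{Proof of Theorem~\ref{thmA}}
We begin with (ii). By Proposition~\ref{FG} and compactness, finitely many of the pairs $(F_x,G_x)$ form a map that satisfies (a) on $Z$. Its bad pairs form a compact set, so finitely many further functions separate all of them. This gives $\beta\in\A(Z_1)^N$ satisfying (a) and (b) on $Z$.

The secant directions $[\beta(p)-\beta(q)]$ depend smoothly on $8$ real parameters. The directions in the span of $\partial_z\beta$ and $\partial_\mu\beta$ depend on $6$. If $N\ge6$, these directions form a null set in $\C P^{N-1}$, and projecting along any other direction preserves (a) and (b). We arrive at $N=5$ and apply Lemma~\ref{crit}.

For (i), note that $\beta(\G)\subset\C^5$ is a compact totally real annulus. By the theorem of Range and Siu \cite{RS}, smooth functions on such a submanifold are $C^1$-limits of functions holomorphic near it. Approximate an embedding of the annulus into $\R^2\subset\C^2$. We get a holomorphic map $\Pi$ from a neighbourhood of $\beta(\G)$ to $\C^2$ that restricts to a totally real embedding of $\beta(\G)$.

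The map $b=\Pi\circ\beta$ is defined near $SM$, satisfies (a) there, and has no bad pairs in $SM\times SM$. By compactness of the set of bad pairs, $b$ satisfies (a) and (b) on a collar $\{|\mu|\ge1-\delta\}$ of $Z$.

Now carry out this construction for $M_1$ in place of $M$, so that $b$ is defined on a collar of $Z_1$. Put
\[
U=\C^2\setminus b(\{|\mu|=1-\delta\}),\qquad O=Z_1^\circ\cap\{|\mu|>1-\delta\}.
\]
Then $b$ maps $O$ biholomorphically onto an open subset of $U$, and the graph of $b|_O$ is closed in $Z_1^\circ\times U$. Gluing $Z_1^\circ$ and $U$ along $b|_O$ thus gives a Hausdorff complex surface $Y$. Map $Z\setminus SM$ to $Y$ by inclusion, and map a neighbourhood of $SM$ by $b$. The result satisfies (a) and (b), which proves (i).

For (iii), only holomorphic convexity remains to be checked. A sequence leaving every compact subset of $Z^\circ$ has a limit point $p\in\partial Z$. Every geodesic reaches $\partial M$, so $p$ is equivalent to a point of $Z_x$ for some $x\in\partial M$. Then $1/F_x$ is holomorphic on $Z^\circ$ and unbounded on the sequence. \qed

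\section{Explicit $\beta$-maps for rotationally symmetric metrics}\label{s4}

\subsection{The integrating factor}
Let $r=|z|$ and $b=re^\sigma$. By the Herglotz condition, $b^2$ is a smooth function of $r^2$ with positive derivative. Hence $\sigma=\Sigma(b^2)$ for a smooth function $\Sigma$. On $SM$ define real functions $p,q$ by $q+ip=e^\sigma\bar z\mu$. Then $p^2+q^2=b^2$, and $p$ is Clairaut's first integral. Put
\begin{equation}\label{phi1}
\phi=-\Sigma(0)-2p\int_0^p\Sigma'(p^2-s^2)\,ds+2ip\int_0^q\Sigma'(p^2+s^2)\,ds\ \in C^\infty(SM).
\end{equation}
We have $X\sigma-iX\theta=2e^{-\sigma}\mu\sigma_z$, which is a real multiple of $q+ip$. Hence
\[
qX\theta=-pX\sigma=-2pq\,\Sigma'(b^2)Xq .
\]
As $\{q\neq0\}$ is dense, we may cancel $q$. This shows that $X(\mu e^\phi)=0$.

Next we check that $\phi$ is fibrewise holomorphic. For $z\ne0$ let $\omega=\mu\bar z/r$. Extend $p=b(\omega-\omega^{-1})/2i$ and $q=b(\omega+\omega^{-1})/2$ to the fibre. Then $p$ maps $\{|\omega|<1\}$ bijectively onto $\C P^1\setminus[-b,b]$. With the principal square root,
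\begin{equation}\label{phi2}
\phi=-\Sigma(0)-\int_0^{b^2}\Sigma'(t)\,(1-t/p^2)^{-1/2}\,dt
\end{equation}
is bounded and holomorphic in $|\omega|<1$. As $|\omega|\to1$, the factor $(1-t/p^2)^{-1/2}$ is uniformly integrable in $t$. It tends to $|p|(p^2-t)^{-1/2}$ for $t<p^2$, and to $-ip\operatorname{sgn}(q)(t-p^2)^{-1/2}$ for $t>p^2$. The substitutions $t=p^2\mp s^2$ show that the boundary value of \eqref{phi2} is \eqref{phi1}.

Thus $\phi$ extends smoothly to $Z$, and
\[
\xi=\mu e^\phi,\qquad w=-2ip\,\xi=e^{\sigma+\phi}(z-\mu^2\bar z)
\]
belong to $\A(Z)$. Both are multiplied by $e^{it}$ under the rotation $(z,\mu)\mapsto(e^{it}z,e^{it}\mu)$.

\subsection{Proof of Theorem~\ref{thmB}}
We apply Lemma~\ref{crit} to $\beta=(w,\xi)$. For $z\neq0$ and $0<|\mu|<1$ we have
\[
(1-b^2/p^2)^{1/2}=\frac{iq}p=\frac{1+\omega^2}{1-\omega^2},\qquad \partial_zp=\sigma_zp-\frac{e^\sigma}{2i\mu},\qquad \mu\partial_\mu p=-iq .
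\]
By \eqref{phi2}, $d\phi=i(p/q)\,d\sigma$ modulo $dp$. Consequently
\[
\partial_zw\,\partial_\mu\xi-\partial_\mu w\,\partial_z\xi=-2i\xi^2\Bigl(\frac{\partial_zp}\mu-\frac{ip}q\sigma_z\,\partial_\mu p\Bigr)=e^{\sigma+2\phi}.
\]
By continuity this holds on all of $Z$, which gives (a).

For (b), note that $\xi=0$ only if $\mu=0$, where $\phi=-\sigma$ and $w=z$. Elsewhere $\beta$ determines $p$. If $p=0$, then the point is equivalent to $(0,\mu)$, and $\xi=e^{-\Sigma(0)}\mu$ determines $\mu$.

Let now $p\ne0$. For fixed $p$, the modulus $|\xi|$ depends only on $r$. As long as $p\notin[-b,b]$, differentiation at fixed $p$ gives
\[
\partial_r(\log\omega+\phi)=\Bigl(\frac{b'}b-\sigma'\Bigr)\frac p{iq}=\frac1r\cdot\frac{1-\omega^2}{1+\omega^2},
\]
which has positive real part. So $|\xi|$ is strictly increasing in this range. Once $p\in[-b,b]$, the point lies in $SM$ and $|\xi|$ is constant by \eqref{phi1}.

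Two points with the same image therefore either have the same $r$ and $\omega$, or both lie in $SM$. In the second case we move them along their geodesics to points with $q=0$, where again $r$ and $\omega$ agree. The two points now differ by a rotation, which is trivial because $\xi\ne0$. This proves (b).

Suppose that $g$ is simple. Then $\beta$ and the $\beta$-extension of $z$ are first integrals with the same equivariance under rotations and the same Fourier modes in degrees $\le1$. They agree by \cite[Lemma~4.4]{BMP}.

The last assertion now follows from three results of \cite{BMP}. The $\beta$-extension of $z$ depends continuously on the simple conformal factor $\sigma$ (Theorem~3.8). The blow-down structure is an open condition on the pair $(\beta,\sigma)$ (Theorem~3.10). Metrics near $g$ are isometric to conformally Euclidean metrics near $g$ (Corollary~A.2). \qed

\section{Smoothed cone metrics. Part 1: An exponential lower bound}\label{s5}

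\subsection{The surfaces}
Let $Q\neq0$ be a polynomial with zeros $z_l$, and let $P'=Q$. Fix a non-negative radial mollifier, and let $\chi_\eps$ be its rescaling with support in $\{|z|\le\eps\}$. Put
\[
\sigma_\eps=\chi_\eps*\log|Q|,\qquad g_\eps=e^{2\sigma_\eps}|dz|^2,\qquad M_\eps=\{|z|\le1/\eps\}.
\]
The function $\sigma_\eps$ is smooth and subharmonic, and it equals $\log|Q|$ outside the disks $\Delta_l=\{|z-z_l|\le\eps\}$. So $(\C,g_\eps)$ is complete and has non-positive curvature. For small $\eps$, the disks $\Delta_l$ and the disks $\{|z|\le R\}$ with $R\ge1/\eps$ have strictly convex boundary, and hence are convex. In particular $(M_\eps,g_\eps)$ is simple.

Let $Z_\eps$ be its twistor space, and put
\[
M'_\eps=\{|z|\le1/(2\eps),\ |z-z_l|\ge2\eps\text{ for all }l\},\qquad \mathcal K_\eps=\{(z,\mu)\mid z\in M'_\eps,\ |\mu|^2\le1/2\}.
\]

\subsection{Coordinates over the flat part}
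Outside the disks $\Delta_l$ the metric is $|dP|^2$. There we set
\[
\lambda=dP(v)=\mu Q/|Q|,\qquad \nu=\lambda^2 .
\]
By \eqref{CR}, the functions $P-\nu\bar P$ and $\lambda$ are local holomorphic coordinates on $Z_\eps^\circ$. For $|\nu|<1$ let $W_\nu$ be the quasiconformal solution, fixing $0$ and $1$, of
\begin{equation}\label{belt}
\partial_{\bar z}W=-\nu\,(\bar Q/Q)\,\partial_zW\qquad\text{on }\C .
\end{equation}
It does not depend on $\eps$. Over the flat part, $(z,\lambda)\mapsto W_{\lambda^2}(z)$ is a continuous weak solution of the Cauchy--Riemann equations $\partial_{\bar\lambda}W=(\partial_{\bar P}+\lambda^2\partial_P)W=0$, so it is holomorphic. Its derivative with respect to the coordinate $P-\nu\bar P$ is
\[
D=\partial_zW_\nu/Q .
\]
This function is holomorphic too, and it has no zeros because $W_\nu$ is injective.

The proper map $P-\nu\bar P$ also solves \eqref{belt}. Hence it equals $P_\nu\circ W_\nu$ for a polynomial $P_\nu$ of degree $\deg P$ that depends continuously on $\nu$. As $1/D=P_\nu'(W_\nu)$, we obtain
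\begin{equation}\label{Dbound}
|1/D|\le C(1+|z|)^C,\qquad|\nu|\le1/2,
\end{equation}
with $C$ depending only on $Q$.

\subsection{Choice of the polynomial}
We arrange that $\log D$ varies with $\nu$ at very different rates on two disks. For $T>1$ put
\[
\zeta_0=z,\qquad \zeta_1=z/T-2,\qquad B_j=\{|\zeta_j|<1\},\qquad \tau(\nu)=-\frac{2\nu}{1+\nu},\qquad P_*(\zeta)=\int_0^\zeta e^{s^2}ds .
\]

\begin{Lemma}\label{poly}
There is an absolute constant $C_0$ with the following property. For all $T>1$ and $\delta>0$ there is a polynomial $Q$ such that, for $j=0,1$, $|\zeta_j|\le1/2$ and $|\nu|\le1/4$,
\[
|\log Q-\zeta_j^2|\le\delta,\qquad |\log\partial_zW_\nu-j\,\tau(\nu)\log T|\le C_0|\nu| .
\]
\end{Lemma}

\begin{proof}
Let $Q_*=\exp(\zeta_j^2)$ on $B_j$, let $Q_*=1/z$ on $\{1<|z|<T\}$, and let $Q_*=1$ elsewhere. We first study \eqref{belt} with $Q_*$ in place of $Q$, for $|\nu|\le1/2$. The symbol $\asymp$ involves only absolute constants.

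Let $R_\nu(z)$ be equal to $z$, $z|z|^{\tau(\nu)}$ and $zT^{\tau(\nu)}$ for $|z|\le1$, $1\le|z|\le T$ and $|z|\ge T$, respectively. This quasiconformal map solves \eqref{belt} on the annulus and is conformal off it. Hence $\Phi=W_\nu\circ R_\nu^{-1}$ is $3$-quasiconformal and fixes $0$ and $1$. It is conformal on $\{1<|z|<T_\nu\}$, where $T_\nu=T|T^{\tau(\nu)}|$.

On this annulus $\Phi(z)/z$ has a holomorphic logarithm, so the mean of $\log|\Phi(z)/z|$ is the same on all circles about $0$. By quasisymmetry, $|\Phi|\asymp T_\nu$ on $\{|z|=T_\nu\}$. Therefore
\[
|W_\nu(3T)-W_\nu(2T)|\asymp|W_\nu(T)|\asymp T_\nu .
\]

View $W_\nu$ as a function of $\zeta_j$, and compose it with a complex affine map so that it fixes $0$ and $1$. The result is $3$-quasiconformal, and on the unit disk it is locally a conformal function of $P_*-\nu\bar P_*$. Such maps form a compact family that is independent of $T$. Their $\zeta_j$-derivatives on $\{|\zeta_j|\le1/2\}$ have no zeros and depend continuously on the map, so they have modulus $\asymp1$. Undoing the normalisation, we get an absolute constant $C$ with
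\begin{equation}\label{size}
\bigl|\log|\partial_zW_\nu|-j\Re\tau(\nu)\log T\bigr|\le C,\qquad|\zeta_j|\le1/2,\quad|\nu|\le1/2 .
\end{equation}

The function $Q_*$ is holomorphic off the set $\partial B_0\cup\partial B_1\cup\{|z|=T\}\cup(-\infty,-1]$. This set is closed, connected, unbounded and of measure zero. By Runge's theorem there are polynomials $Q_n$ converging to $Q_*$ locally uniformly on its complement. The corresponding solutions of \eqref{belt} converge locally uniformly in $(z,\nu)$. On $B_j$ they are locally conformal functions of $P_n-\nu\bar P_n$, where $P_n'=Q_n$, so their $z$-derivatives converge as well.

Thus for large $n$ the polynomial $Q=Q_n$ satisfies the first inequality of the lemma, and it satisfies \eqref{size} with constant $C+1$. The function $\log\partial_zW_\nu-j\tau(\nu)\log T$ is holomorphic in $\nu$ and vanishes at $\nu=0$. The second inequality now follows from the Borel--Carath\'eodory inequality.
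\end{proof}

\subsection{Critical points}

\begin{Proposition}\label{lower}
There is a polynomial $Q$ such that the following holds for all sufficiently small $\eps$. Let $f$ be univalent on $M_\eps^\circ$ with $f'(0)=1$. Let $\xi$ be holomorphic on $Z_\eps^\circ$ and odd in $\mu$, with $\xi=df(v)+O(\mu^3)$. If $\xi\neq0$ and $d\xi\ne0$ wherever $\mu\ne0$, then
\[
\sup_{\mathcal K_\eps}|\xi|>\exp(\eps^{-1/3}).
\]
\end{Proposition}

\begin{proof}
We take $Q$ from Lemma~\ref{poly}, with absolute constants $\delta$ and $T$ chosen below. Suppose that $|\xi|\le\exp(\eps^{-1/3})$ on $\mathcal K_\eps$.

\emph{Step 1: the shape of $\xi$.} In this step constants may depend on $Q$. Over the flat part, $\xi/(\lambda D)$ is holomorphic, even in $\lambda$ and free of zeros. At $\lambda=0$ it equals $f'$, which has a logarithm on $M_\eps^\circ$. Hence
\[
\xi=\lambda De^{h},\qquad h(z,0)=\log f'(z),\qquad h(0,0)=0,
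\]
where $h=h(z,\nu)$ is single-valued and holomorphic on twistor space.

By Koebe's distortion theorem, $|h(z,0)|\le C$ on $M'_\eps$. By \eqref{Dbound} and the maximum principle on the fibres, $\Re h\le C\eps^{-1/3}$ on $\mathcal K_\eps$. The Borel--Carath\'eodory inequality in $\nu$ gives
\[
|h(z,\nu)|\le C\eps^{-1/3},\qquad z\in M'_\eps,\quad|\nu|\le1/4 .
\]

Fix $|\nu|\le1/4$ and regard $h$ as a holomorphic function of $W=W_\nu(z)$. The map $W_\nu$ is $\frac53$-quasiconformal. By Section~\ref{qc}, for small $\eps$ the set $W_\nu(M'_\eps)$ contains
\[
\Lambda=\{|W|\le\eps^{-1/2},\ |W-W_\nu(z_l)|\ge\eps^{1/2}\text{ for all }l\}.
\]
For $|\zeta_j|\le1/2$, the point $W_\nu(z)$ stays bounded and stays away from the points $W_\nu(z_l)$. Cauchy's formula then gives
\[
h(W)-h(0)=\frac1{2\pi i}\int_{\partial\Lambda}\frac{W\,h(s)}{s(s-W)}\,ds=O(\eps^{1/2}\eps^{-1/3}).
\]
Combining this with Lemma~\ref{poly}, we obtain for small $\eps$, $|\zeta_j|\le1/2$ and $|\nu|\le1/4$ that
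\begin{equation}\label{shape}
\xi=\lambda\exp\bigl(h(0,\nu)+j\,\tau(\nu)\log T+E_j\bigr),\qquad|E_j+\zeta_j^2|\le C_0|\nu|+2\delta .
\end{equation}

\emph{Step 2: two curves of relative critical points.} From now on all constants are absolute. Let $\tilde P_j=\int_0^{\zeta_j}Q\,d\zeta_j$, and use the holomorphic coordinate $y=\tilde P_j-\nu\overline{\tilde P_j}$. If $\delta$ and $|\nu|$ are small, then $\zeta_j\mapsto y$ is $C^1$-close to $P_*$, which is injective on $\{|\zeta|\le1/2\}$.

So for small $r$ and $\delta$, the function $E_j$ is holomorphic in $(y,\nu)$ on a bidisk $\{|y|<r_0,\ |\nu|<r\}$ with $r_0$ fixed. It differs by $O(r+\delta)$ from $-(P_*^{-1}y)^2$, which has a non-degenerate critical point at $y=0$. By Cauchy's estimates and Rouch\'e's theorem, we can fix $r<1/4$ and $\delta$ so that the following holds. For $|\nu|<r$ the function $\partial_yE_j(\cdot,\nu)$ has exactly one zero $y_j(\nu)$ near $0$, this zero is holomorphic in $\nu$, and $e_j(\nu)=E_j(y_j(\nu),\nu)$ satisfies $|e_j|\le1$.

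At the points with $y=y_j(\lambda^2)$ and $\lambda\neq0$, formula \eqref{shape} gives
\[
\frac{d\xi}\xi=H_j(\nu)\frac{d\lambda}\lambda,\qquad H_j(\nu)=1+2\nu\frac d{d\nu}\bigl(h(0,\nu)+j\,\tau(\nu)\log T+e_j(\nu)\bigr).
\]
Since $d\xi\ne0$ and $H_j(0)=1$, neither $H_0$ nor $H_1$ has a zero in $\{|\nu|<r\}$.

\emph{Step 3: the contradiction.} The unknown function $h(0,\nu)$ cancels in
\[
H_1-H_0=2\nu\,(\tau'\log T+e_1'-e_0').
\]
On $\{|\nu|<r/2\}$ we have $|\tau'|\ge1$ and $|e_j'|\le2/r$. If $\log T>4/r$, then on this disk $H_1=H_0$ only at $\nu=0$. So the branch $L=\log(H_1/H_0)$ with $L(0)=0$ omits the two values $\pm2\pi i$. By Landau's theorem, $|L'(0)|\le C/r$. But
\[
|L'(0)|=|H_1'(0)-H_0'(0)|\ge4\log T-8/r .
\]
Since $r$ and $\delta$ were chosen independently of $T$, this is a contradiction once $T$ is a large enough absolute constant.
\end{proof}

\section{Smoothed cone metrics. Part 2: Inverses of the normal operator}\label{s6}

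\begin{Proposition}\label{upper}
For every polynomial $Q\ne0$ there is a constant $C$ such that the following holds for all sufficiently small $\eps$. If $f\in C^\infty(M_\eps)$ is holomorphic and injective on $M_\eps^\circ$, with $f'(0)=1$, then the second component of $\beta_f$ satisfies $|\xi|\le\eps^{-C}$ on $\mathcal K_\eps$.
\end{Proposition}

We rescale $z$ so that $M=M_\eps$ becomes $\DD$, put $M_1=2\DD$, and write the metric again as $e^{2\sigma}|dz|^2$. A quantity is \emph{moderate} if it is bounded by $\eps^{-C}$, with $C$ independent of $\eps$ and $f$. A family of smooth maps is moderate if each of its $C^k$-norms is. The symbol $\lesssim$ denotes an inequality with a moderate constant, and $\|\cdot\|_s$ is the norm of $H^s(\R^2)$.

\subsection{The geodesic flow}

\begin{Lemma}\label{flow}
The following are moderate on $M_1$: the functions $e^{\pm\sigma}$, the lengths of geodesics, the geodesic flow along segments in $M_1$, and the map $(x,y)\mapsto\exp_x^{-1}y$.
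\end{Lemma}

\begin{proof}
For $e^{\pm\sigma}$ this is clear from the definition. Geodesics are minimising, so their lengths are moderate.

By convexity, a geodesic meets each smoothing disk $\Delta_l$ in at most one interval. Let $m_l$ be the multiplicity of $z_l$ and $d_l=\eps^{m_l+1}$. The interval has length $O(d_l)$, and the Gauss curvature $K_g$ on it is $O(d_l^{-2})$. Along a solution of $J''+K_gJ=0$, the size of $(J,d_lJ')$ therefore changes there by a bounded factor. Between the disks, $J''=0$.

Hence the linearised flow between any two times is a product of a bounded number of moderate matrices. Each higher derivative of the flow solves the linearised equation, with a source that is polynomial in lower derivatives and has moderate coefficients. By induction and variation of constants it is moderate. The same argument applies to the geodesic flow on $TM_1$, and thus to $\exp$.

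Finally, $|d\exp_x^{-1}|_g\le1$ in non-positive curvature. So the inverse is moderate by implicit differentiation.
\end{proof}

\subsection{Coercivity}
Identify $a\mu\in\Omega_1$ with the scalar function $a$. Let $I$ and $N$ be the operators $I_1$ and $N_1$ of the surface $M_1$. By convexity, the operator $N_1$ of $M$ is the restriction of $N$. Substituting $y=\exp_x(tv)$ in the definition of $N$ gives
\begin{equation}\label{kernel}
Na(x)=\int k\Bigl(x,|y-x|,\frac{y-x}{|y-x|}\Bigr)\frac{a(y)}{|y-x|}\,dy,\qquad k(x,0,\cdot)=\frac{e^{\sigma(x)}}\pi .
\end{equation}
The function $k$ is smooth and, by Lemma~\ref{flow}, moderate. Thus $N$ is a pseudodifferential operator of order $-1$ in $M_1^\circ$, whose principal symbol is a constant multiple of $e^{\sigma}|\eta|^{-1}$ (cf.\ \cite[Chapter~8]{PSU}). After multiplication by fixed cut-offs, the full symbol depends linearly and continuously on $k$. So its seminorms are moderate.

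Let $\|Ia\|$ be the $L^2$-norm for the symplectic measure on $\partial_+SM_1$. By Santal\'o's formula,
\[
\|Ia\|^2=2\pi\int Na\,\bar a\,e^{2\sigma}dx .
\]
Consequently, for $a$ supported in a fixed compact subset of $M_1^\circ$ and for fixed $\chi\in C_c^\infty(M_1^\circ)$,
\begin{equation}\label{bounded}
\|Ia\|\lesssim\|a\|_{-1/2},\qquad\|\chi Na\|_{1/2}\lesssim\|Ia\|,
\end{equation}
where the second bound follows from the first by duality.

The next proof combines the energy identity of Guillemin and Kazhdan \cite{GK}, with boundary terms as in \cite{PS}, and a parametrix argument in the spirit of \cite{StU}. It avoids compactness arguments, so that the constant can be tracked.

\begin{Lemma}\label{coercive}
If $a\in H^{-1/2}(\R^2)$ is supported in $M$, then $\|a\|_{-1/2}\lesssim\|Ia\|$.
\end{Lemma}

\begin{proof}
First let $b$ be smooth and supported in $\frac74\DD$. Let $u\in C^\infty(SM_1)$ solve $Xu=-b\mu$ and vanish on the outflux boundary. Then $u=Ib$ on $\partial_+SM_1$. Write $u=\sum\tilde u_ke^{ik\theta}$. On the coefficient $\tilde u_k$, the operators $\eta_+$ and $\eta_-$ act as $e^{-\sigma}(\partial_z-k\sigma_z)$ and $e^{-\sigma}(\partial_{\bar z}+k\sigma_{\bar z})$. Stokes' theorem gives
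\[
\|\eta_+u_k\|^2-\|\eta_-u_k\|^2=4\pi k\int_{M_1}\sigma_{z\bar z}|\tilde u_k|^2dx+\mathcal B_k .
\]
Here the norms are those of $L^2(SM_1)$, and $\mathcal B_k$ is a fixed multiple of
\[
\int_{\partial M_1}\overline{\tilde u_k}\,\bigl(d-k(\partial\sigma-\bar\partial\sigma)\bigr)\tilde u_k .
\]
In particular $\sum_k|\mathcal B_k|\lesssim\|Ib\|_{L^2}\|Ib\|_{H^1}$, with the unweighted norms of $\partial_+SM_1$.

We have $\sigma_{z\bar z}\ge0$, and $\eta_+u_{k-1}=-\eta_-u_{k+1}$ for $k\ne1$. Hence
\begin{align*}
\|\eta_-u_k\|^2&\le\|\eta_-u_{k+2}\|^2+|\mathcal B_k|\qquad(k\ge2),\\
\|\eta_+u_k\|^2&\le\|\eta_+u_{k-2}\|^2+|\mathcal B_k|\qquad(k\le0).
\end{align*}
We iterate these inequalities and use $-b\mu=\eta_+u_0+\eta_-u_2$. This gives $\|b\|_0^2\lesssim\sum_k|\mathcal B_k|$.

On $\{1\le|z|\le2\}$ the metric is, up to a constant factor, $C^\infty$-close to $|z|^{2\deg Q}|dz|^2$. So geodesics meeting $\frac74\DD$ cross $\partial M_1$ at an angle bounded from below, and $\|Ib\|_{L^2}\lesssim\|Ib\|$. By Lemma~\ref{flow}, $\|Ib\|_{H^1}\lesssim\|b\|_{C^1}\lesssim\|b\|_{5/2}$. Altogether
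\begin{equation}\label{weak}
\|b\|_0^2\lesssim\|Ib\|\,\|b\|_{5/2}.
\end{equation}

By density it suffices to prove the lemma for smooth $a$ supported in $\frac54\DD$. Three steps of the parametrix construction give $a=BNa+Ra$. Here $B$ and $R$ have orders $1$ and $-3$, and their kernels are supported in $\frac74\DD\times\frac74\DD$. They arise from $N$, $e^{-\sigma}$ and fixed operators by finitely many sums and compositions, so their symbol seminorms are moderate.

Put $b=Ra$. By \eqref{bounded},
\[
\|a-b\|_{-1/2}\lesssim\|Ia\|,\qquad\|Ib\|\lesssim\|Ia\|,\qquad\|b\|_{5/2}\lesssim\|a\|_{-1/2}.
\]
With \eqref{weak} we get $\|a\|_{-1/2}\lesssim\|Ia\|+\|Ia\|^{1/2}\|a\|_{-1/2}^{1/2}$. Young's inequality completes the proof.
\end{proof}

Let $\dot H^{-1/2}(M)$ be the space of elements of $H^{-1/2}(\R^2)$ supported in $M$. Its dual is the restriction space $H^{1/2}(M)$. By Lemma~\ref{coercive} and the Lax--Milgram lemma,
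\[
A\colon\ \dot H^{-1/2}(M)\to H^{1/2}(M),\qquad Aa=(e^\sigma Na)|_M,
\]
is invertible, and $\|A^{-1}\|$ is moderate. Since $\rho^{-1/2}C^\infty(M)\subset L^{4/3}(M)\subset\dot H^{-1/2}(M)$ and $df(v)=e^{-\sigma}f'\mu$, we have $N_1^{-1}df=A^{-1}f'$.

\subsection{Proof of Proposition~\ref{upper}}
Univalence does not bound $f'$ in $H^{1/2}(M)$. We make up for this by commuting with rotations.

Let $\mathcal R_ta(z)=a(e^{it}z)$ and $A_t=\mathcal R_{-t}A\mathcal R_t$. The kernel of $A_t$ has the form \eqref{kernel}, with the arguments of $e^\sigma k$ rotated. So $A_t$ is smooth in $t$ for the operator norm, with moderate derivatives. The same then holds for $A_t^{-1}$. For $\varphi\in C^\infty(M)$ and $n\ge0$,
\[
e^{int}\langle A^{-1}z^n,\varphi\rangle=\langle A_t^{-1}z^n,\mathcal R_{-t}\varphi\rangle .
\]
By interpolation between $L^2$ and $H^1$, the monomials $z^n$ are bounded in $H^{1/2}(\DD)$. Differentiating up to four times at $t=0$, we find
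\[
|\langle A^{-1}z^n,\varphi\rangle|\lesssim(n+1)^{-4}\|\varphi\|_{C^5}.
\]

In the rescaled coordinate write $f'=\sum c_nz^n$. The series converges in $C^\infty(\DD)$. Littlewood's coefficient bound for univalent functions \cite{Du} gives $|c_n|\le e(n+1)^2/\eps$. Hence $a=A^{-1}f'$ satisfies
\[
|\langle a,\varphi\rangle|\lesssim\|\varphi\|_{C^5}.
\]

Let $u=(I_1a)^\sharp$ and $\psi\in C_c^\infty(SM^\circ)$. Let $\Psi(x,v)$ be the integral of $\psi$ over the whole orbit through $(x,v)$. By Lemma~\ref{flow}, $\|\Psi\|_{C^5}\lesssim\|\psi\|_{C^5}$. The invariance of the Liouville measure now gives
\begin{equation}\label{dist}
\Bigl|\int_{SM}u\,\psi\Bigr|=\Bigl|\int_{SM}a\mu\,\Psi\Bigr|\lesssim\|\psi\|_{C^5}.
\end{equation}

It remains to write the values of $\xi=\mathbb S_{\rm odd}u$ in this form. Over the flat part, in the fibre coordinate $\lambda$,
\[
\xi(z,\lambda)=\frac1{2\pi}\int_0^{2\pi}\frac{\lambda e^{-i\vartheta}}{1-\lambda^2e^{-2i\vartheta}}\,u(z,e^{i\vartheta})\,d\vartheta .
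\]
Around a point $(z_0,\lambda)$ of $\mathcal K_\eps$, the function $\xi(\cdot,\lambda)$ is holomorphic in $P-\lambda^2\bar P$ on a disk of radius $\eps^{C}$. On that disk this coordinate and its inverse are moderate. Apply the mean value property against a radial bump function. This expresses $\xi(z_0,\lambda)$ as $\int_{SM}u\psi$ with a moderate test function $\psi$, and \eqref{dist} completes the proof. \qed

\section{Proof of Theorem~\ref{thmC}}\label{s7}

Take $Q$ from Proposition~\ref{lower} and $C$ from Proposition~\ref{upper}. Choose $\eps$ so small that both propositions apply and $\eps^{-C}\le\exp(\eps^{-1/3})$. The surface $(M_\eps,g_\eps)$ is simple and has non-positive curvature.

Suppose that $\beta_f=(w,\xi)$ is injective on $Z_\eps^\circ$. Since $\beta_f(z,0)=(f(z),0)$, the function $f$ is univalent. By linearity we may assume that $f'(0)=1$. As $w$ is even and $\xi$ is odd in $\mu$, a zero of $\xi$ at $(z,\mu)$ implies $\beta_f(z,\mu)=\beta_f(z,-\mu)$, and so $\mu=0$. An injective holomorphic map between complex surfaces has invertible differential, so $d\xi\ne0$.

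Proposition~\ref{lower} now gives $\sup_{\mathcal K_\eps}|\xi|>\exp(\eps^{-1/3})$, which contradicts Proposition~\ref{upper}. \qed

\end{document}
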